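\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\form}[2]{\langle #1,#2\rangle}

\title{Leading Terms of Maximal Vectors and\\
$gl(m|n)\downarrow osp(m|n)$ Branching Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Gould--Zhang branching rules for the
restriction to $osp(m|n)$ of the two-column tensor representations of
$gl(m|n)$, where $m\leq n$ and $n>2$. All $osp(m|n)$ maximal vectors are
found by taking a leading coefficient twice, and the branching rules are
read off from their norms. The indecomposable summand of length 3 which
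appears for $m=n$ is included. The same argument decides complete
reducibility for $m>n$.
\end{abstract}

\section{Introduction}

Let $\hat V(a,b)$ be the irreducible tensor representation of $gl(m|n)$
whose Young diagram has two columns, of lengths $a+b$ and $a$. Its
restriction to $osp(m|n)$ is needed in the construction of R-matrices for
$U_q[gl(m|n)^{(2)}]$ \cite{GZ2}. For $m\leq n$, $n>2$, Gould and Zhang
\cite{GZ} showed that this restriction is a direct sum of $a+1$ irreducible
modules with explicit highest weights, except when $m=n$, $b=0$, $a\geq1$.
In that case two of the summands are replaced by one indecomposable module
of length 3.

Their proof splits off the kernel of a quasi-spin lowering operator and
then shows that this kernel is irreducible. It uses a cyclic generation
theorem, an identity between Casimir invariants, the classical branching
rules for $gl(m)\downarrow o(m)$ and $gl(n)\downarrow sp(n)$, and a long
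case by case comparison of Casimir eigenvalues. We are not aware of a later
proof. Related results cover polynomials in one supervector
\cite{LX,Cou1}, joint highest weight vectors in a Howe duality for
$osp(1|n)$ \cite{LM}, and the classification of indecomposable summands of
tensor powers through Deligne's category \cite{CH}.

Here we give a proof which needs none of the four ingredients just listed.
We realize $\hat V(a,b)$ by polynomials and write down $a+1$ maximal
vectors. The key point is that there are no others, since every non-zero
maximal vector must contain one of $a+1$ specified monomials
(Proposition \ref{max}). Their norms then give the decomposition. Apart
from the PBW theorem, we quote only the standard polynomial realization of
the $gl(m|n)$-module $\hat V(a,b)$ and, in the Appendix, the simplicity of
$osp(n|n)$.

The Fock space with two spin labels, its quasi-spin operators and its
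invariant form come from \cite{GZ}; the properties of the operators and
the form that we need are derived below. Our maximal vectors have the same
shape as those of the classical case $m=0$. Finding maximal vectors from
differential equations is a familiar method, used for superalgebras in
\cite{LX}, and leading monomials are a standard tool in classical branching
problems \cite{HTW,Kim}. Lemma \ref{crit} is a variant of a known argument
with contravariant forms; compare Coulembier's criterion for tensor
products \cite[Sec.~5]{Cou2}.

\section{The subalgebra $osp(m|n=2k)$ of $gl(m|n)$}

We work over $\C$, and all submodules are graded. Throughout $n=2k\geq4$,
$\hat L=gl(m|n)$ and $L=osp(m|n)$. No relation between $m$ and $n$ is
assumed before Section \ref{rules}.

Indices run over $1,\dots,m+n$, and we put $\bar i=m+n+1-i$ and
\begin{equation}
[i]=\begin{cases}1,&k<i\leq k+m,\\0,&\text{otherwise},\end{cases}
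\qquad
\xi_i=\begin{cases}1,&i\leq k+m,\\-1,&i>k+m.\end{cases}
\end{equation}
Thus $[\bar i]=[i]$ and $\xi_i\xi_{\bar i}=-(-1)^{[i]}$. The algebra
$\hat L$ is spanned by the matrix units $E^i_j$, of parity $[i]+[j]$.
We have made the $n$ symplectic indices even and the $m$ orthogonal indices
odd. This is opposite to the convention of \cite{GZ}, but reversing the
parity of every index does not change $\hat L$. The assumption $n\geq4$
ensures that
\begin{equation}\label{n4}
[1]=[2]=0,\qquad 2<\bar2 .
\end{equation}

The subalgebra $L$ is spanned by
\begin{equation}\label{sigma}
\s^i_j=E^i_j+(-1)^{[i][j]}\xi_{\bar i}\xi_j\,E^{\bar j}_{\bar i}.
\end{equation}
In particular $\s^i_{\bar i}=2E^i_{\bar i}$ when $[i]=0$. The elements
$\s^i_i=E^i_i-E^{\bar i}_{\bar i}$ span a Cartan subalgebra, for which the
indices $1,\dots,m+n$ carry the distinct weights
\[
\delta_1,\dots,\delta_k,\ \epsilon_1,\dots,\epsilon_h,\ (0),\
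-\epsilon_h,\dots,-\epsilon_1,\ -\delta_k,\dots,-\delta_1 .
\]
Here $h=\lfloor m/2\rfloor$, and $0$ occurs only for odd $m$. Let $L_+$ and
$L_-$ be spanned by the $\s^i_j$ with $i<j$ and $i>j$, respectively. This
gives the same positive roots as in \cite{GZ}. A vector is called
\emph{maximal} if $L_+$ annihilates it. We write $V(c,b)$ for the
irreducible $L$-module with highest weight
\begin{equation}
\lambda_{c,b}=(c+b)\delta_1+c\,\delta_2=(\dot0|c+b,c,\dot0).
\end{equation}

\section{Polynomial realizations}

Let $F$ be the free supercommutative algebra on variables $x_i,y_i$ of
parity $[i]$. Using left derivatives, set
\begin{equation}
E^i_j=x_i\p_{x_j}+y_i\p_{y_j},\qquad S_+=\sum_i x_i\p_{y_i}.
\end{equation}
The $E^i_j$ give an action of $\hat L$ by graded derivations. It commutes
with the spin algebra $gl(2)$ which mixes $x$ and $y$, and whose raising
operator is $S_+$.

Up to a parity shift in odd degrees, the module $F$ is the graded exterior
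algebra of $\C^{m|n}\otimes\C^2$. By $(gl(m|n),gl(2))$ duality
\cite[Theorems 3.2, 3.3]{CW}, it is the direct sum over $a,b\geq0$ of the
tensor products of $\hat V(a,b)$ with the irreducible $gl(2)$-module of
highest weight $(a+b,a)$. We may therefore identify
\begin{equation}\label{model}
\hat V(a,b)=\{f\in F:\ f\text{ has bidegree }(a+b,a)\text{ in }(x,y),\
S_+f=0\}.
\end{equation}

For example, $\hat V(1,0)$ is spanned by the polynomials
\[
w_{ij}=x_iy_j-y_ix_j=-(-1)^{[i][j]}w_{ji}.
\]
Two of its elements will be used repeatedly:
\begin{equation}
\Delta=w_{12}=x_1y_2-x_2y_1,\qquad
q=\frac12\sum_i\xi_iw_{i\bar i}=\sum_i\xi_i\,x_iy_{\bar i}.
\end{equation}
The second is the orthosymplectic metric. Indeed
$E^i_jq=\xi_jw_{i\bar j}$, so that
\begin{equation}\label{inv}
\s^i_jq=\xi_j\bigl(w_{i\bar j}+(-1)^{[i][j]}w_{\bar ji}\bigr)=0 .
\end{equation}

\section{The induced form and quasi-spin}

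Let $f\mapsto f(\p)$ be the algebra homomorphism which replaces each
variable $z$ by $\p_z$, and define
\begin{equation}
\form fg=\text{the constant term of }f(\p)g .
\end{equation}
The monomials form an orthogonal basis of $F$. Hence this bilinear form is
even and symmetric, and distinct weight spaces are orthogonal. It is
positive definite on real polynomials in the even variables. We call
$\form ff$ the norm of $f$.

Define adjoints by $\form{Af}g=(-1)^{[A][f]}\form f{A^*g}$, so that
$(AB)^*=(-1)^{[A][B]}B^*A^*$. The definition of the form gives $z^*=\p_z$,
and its symmetry then gives $\p_z^*=(-1)^{[z]}z$. Consequently
\begin{equation}\label{adj}
(E^i_j)^*=(-1)^{[j]([i]+[j])}E^j_i,\qquad
(\s^i_j)^*=(-1)^{[j]([i]+[j])}\s^j_i,
\end{equation}
where the second formula uses
$\xi_{\bar i}\xi_j=(-1)^{[i]+[j]}\xi_i\xi_{\bar j}$. It follows that
orthogonal complements of submodules are submodules, both for $\hat L$ and
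for $L$, and that \emph{$L_-F$ is orthogonal to every maximal vector}.

The quasi-spin operators are multiplication by $q$, denoted $Q_+$, and its
adjoint $Q_-=q(\p)$. By (\ref{inv}), $Q_+$ commutes with $L$. For distinct
variables $z,t$ of the same parity we have
$[\p_z\p_t,zt]=z\p_z+t\p_t+(-1)^{[z]}$. Each variable occurs exactly once
in $q$, so $[Q_-,Q_+]=N+n-m$ on polynomials of degree $N$. On such
polynomials we therefore have
\[
Q_-Q_+^r=Q_+^{r-1}\bigl(Q_+Q_-+r(N+n-m+r-1)\bigr),
\]
and by induction
\begin{equation}\label{QQ}
Q_-^jQ_+^j=\prod_{r=1}^j\bigl(Q_+Q_-+r(N+n-m+r-1)\bigr).
\end{equation}

\section{Maximal vectors}

The polynomials $x_1$, $\Delta$ and $q$ are annihilated by the derivations
in $L_+$ and by $S_+$. Hence
\begin{equation}
v_c=q^{a-c}\,x_1^b\,\Delta^c,\qquad 0\leq c\leq a,
\end{equation}
is a maximal vector in $\hat V(a,b)$, of weight $\lambda_{c,b}$. It is
non-zero, as one sees by setting the odd variables to zero. Having distinct
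weights, the $v_c$ are linearly independent and mutually orthogonal.

\begin{Proposition}\label{max}
The vectors $v_0,\dots,v_a$ span the space of maximal vectors in
$\hat V(a,b)$.
\end{Proposition}

\begin{proof}
Let $f\in\hat V(a,b)$ be maximal and non-zero. Write
\[
f=x_1^p\,g+(\text{lower powers of }x_1),
\]
with $g\neq0$ independent of $x_1$. For $j>1$, the only part of $\s^1_j$
which raises the degree in $x_1$ is $x_1\p_{x_j}$ (doubled if $j=\bar1$).
For $S_+$ the corresponding part is $x_1\p_{y_1}$. Taking the coefficient
of $x_1^{p+1}$ in $\s^1_jf=0$ and in $S_+f=0$, we obtain
\[
\p_{x_j}g=0\quad(j>1),\qquad \p_{y_1}g=0 .
\]
So $g$ involves only $y_2,\dots,y_{\bar1}$. By (\ref{model}), $p=a+b$ and
$g$ has degree $a$.

Now let $2<j<\bar1$. The operator $\s^2_j$ involves neither $x_1$ nor
$\p_{x_1}$, so $\s^2_jg=0$. Write
\[
g=y_2^c\,g'+(\text{lower powers of }y_2),
\]
with $g'\neq0$ independent of $y_2$. The only part of $\s^2_j$ which raises
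the degree in $y_2$ is $y_2\p_{y_j}$ (doubled if $j=\bar2$, by (\ref{n4})).
Hence $\p_{y_j}g'=0$ for $2<j<\bar1$, and $g'$ is a multiple of
$y_{\bar1}^{a-c}$.

Thus every non-zero maximal vector has a non-zero coefficient at one of the
monomials
\[
x_1^{a+b}\,y_2^c\,y_{\bar1}^{a-c},\qquad 0\leq c\leq a .
\]
These $a+1$ coefficients define an injective linear map from the space of
maximal vectors to $\C^{a+1}$. The $a+1$ independent vectors $v_c$ must
therefore span that space.
\end{proof}

The polynomial $u_c=x_1^b\Delta^c$ involves only the indices $1$ and $2$,
so (\ref{n4}) gives $Q_-u_c=0$ and $\form{u_c}{u_c}>0$. Since
$v_c=Q_+^{a-c}u_c$, equation (\ref{QQ}) yields
\begin{equation}\label{norm}
\form{v_c}{v_c}=\form{u_c}{u_c}\prod_{r=1}^{a-c}r\,(2c+b+n-m+r-1).
\end{equation}
In particular $\form{v_a}{v_a}\neq0$. The radical of the form on the
irreducible $\hat L$-module $\hat V(a,b)$ is thus a proper
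$\hat L$-submodule, so \emph{the form is non-degenerate on $\hat V(a,b)$}.

The next lemma turns non-vanishing norms into a decomposition.

\begin{Lemma}\label{crit}
Let $W$ be an $L$-submodule of $\hat V(a,b)$ and put $J=\{c:v_c\in W\}$.
If $\form{v_c}{v_c}\neq0$ for all $c\in J$, then
\[
W=\bigoplus_{c\in J}U(L)v_c,\qquad U(L)v_c\cong V(c,b).
\]
\end{Lemma}

\begin{proof}
Since $W$ is the sum of its weight spaces, Proposition \ref{max} shows that
its space $P$ of maximal vectors is spanned by the $v_c$ with $c\in J$.
By hypothesis the form is non-degenerate on $P$. Every non-zero submodule
of $W$, being finite dimensional, contains a non-zero element of $P$.
Hence
\begin{center}
$(*)$\quad a submodule of $W$ which is orthogonal to $P$ is zero.
\end{center}
For $c\in J$ put $W_c=U(L)v_c$. By the PBW theorem
$W_c=\C v_c\oplus L_-W_c$, where the second summand is the sum of the
weight spaces other than $\C v_c$. A proper submodule of $W_c$ thus lies in
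$L_-W_c$, which is orthogonal to $P$, and so vanishes by $(*)$. The $W_c$
are therefore irreducible. They have distinct highest weights, so their sum
$W'$ is direct. Finally, the orthogonal complement of $W'$ in $W$ has
dimension at least $\dim W-\dim W'$, and it vanishes by $(*)$. So $W'=W$.
\end{proof}

\section{$\hat L\downarrow L$ branching rules}\label{rules}

Suppose now that $m\leq n$. A factor in (\ref{norm}) can then vanish only
if $m=n$, $b=c=0$ and $r=1$, which requires $a\geq1$. In all other cases
Lemma \ref{crit} applies to $W=\hat V(a,b)$, and we obtain

\begin{Theorem}\label{thm1}
Let $n>2$ be even and $m\leq n$. If $m<n$, or $b>0$, or $a=0$, then there
is an isomorphism of $L$-modules
\begin{equation}\label{rule}
\hat V(a,b)\cong\bigoplus_{c=0}^aV(c,b).
\end{equation}
\end{Theorem}

There remains the case $m=n$, $b=0$, $a\geq1$. Put $T=\hat V(1,0)$. The
operator $Q_+Q_-$ maps $T$ into $\C q$, and $Q_-q=n-m=0$. So $Q_+Q_-$ is
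nilpotent on $T$, and by (\ref{QQ})
\[
Q_-^{a-1}Q_+^{a-1}=\prod_{r=1}^{a-1}\bigl(Q_+Q_-+r(r+1)\bigr)
\]
is invertible on $T$. The form is non-degenerate on $T$, and
$\form{q^{a-1}f}{q^{a-1}g}=\form f{Q_-^{a-1}Q_+^{a-1}g}$. Hence $q^{a-1}T$
is an $L$-submodule of $\hat V(a,0)$, isomorphic to $T$, on which the form
is non-degenerate. If $W$ is its orthogonal complement, then
\[
\hat V(a,0)=q^{a-1}T\oplus W .
\]
The vectors $v_0=q^a$ and $v_1=q^{a-1}\Delta$ lie in the first summand.
For $c\geq2$ the weight $c(\delta_1+\delta_2)$ does not occur in the space
$T$ of quadratic polynomials, so $v_c\in W$. These $v_c$ have non-zero norm
by (\ref{norm}), and Lemma \ref{crit} applies to $W$ with
$J=\{2,\dots,a\}$. Together with the description of $T$ in the Appendix,
this proves

\begin{Theorem}\label{thm2}
Let $m=n>2$ be even and $a\geq1$. Then there is an isomorphism of
$L$-modules
\begin{equation}
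\hat V(a,0)\cong\hat V(1,0)\oplus\bigoplus_{c=2}^aV(c,0).
\end{equation}
The $L$-module $\hat V(1,0)$ is indecomposable. It has a unique composition
series, whose factors are $V(0,0)$, $V(1,0)$, $V(0,0)$ in this order.
\end{Theorem}

Theorems \ref{thm1} and \ref{thm2} together are the branching rules of
\cite[Theorems 2 and 3]{GZ}.

\medskip\noindent\emph{Remark.}
For even $n>2$ and arbitrary $m$, the $L$-module $\hat V(a,b)$ is
completely reducible if and only if $m-n$ lies outside the range
\[
b\leq m-n\leq 2a+b-2,
\]
and then (\ref{rule}) holds. Indeed, the numbers $2c+b+r-1$ with $c\geq0$
and $1\leq r\leq a-c$ are exactly the integers from $b$ to $2a+b-2$.
Outside this range no norm (\ref{norm}) vanishes, and Lemma \ref{crit}
applies. Inside it some $v_c$ has norm zero, and is then orthogonal to
$v_0,\dots,v_a$ and to $L_-\hat V(a,b)$. If $\hat V(a,b)$ were completely
reducible these would span it, contradicting non-degeneracy.

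\appendix
\section{Appendix}

Let $m=n>2$. We show that the only $L$-submodules of $T=\hat V(1,0)$ are
\begin{equation}\label{chain}
0\subset\C q\subset q^\perp\subset T,
\end{equation}
where complements are taken in $T$. This is a chain because
$\form qq=n-m=0$. Its inclusions are strict, since
$\Delta\in q^\perp\setminus\C q$ and the form on $T$ is non-degenerate.

First let $R$ be a submodule which does not contain $\Delta$. The weight
spaces of $T$ on which $\s^1_1$ is positive are the lines $\C w_{1j}$ with
$1<j<\bar1$. None of them lies in $R$, because $w_{12}=\Delta$ and
$\s^2_jw_{1j}$ equals $\Delta$ or $2\Delta$ for $2<j<\bar1$. Thus $\s^1_1$
has no positive eigenvalue on $R$. It is diagonalizable, and it has trace
zero on $R$ since $4\s^1_1=[\s^1_{\bar1},\s^{\bar1}_1]$. Hence
$\s^1_1R=0$. The annihilator of $R$ is then a non-zero ideal of the simple
Lie superalgebra $L$ \cite{Kac}, so $LR=0$. Thus $R$ consists of maximal
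vectors of weight zero, and $R\subseteq\C q$ by Proposition \ref{max}.

If instead $\Delta\in R$, then $\Delta\notin R^\perp$, because
$\form\Delta\Delta=2$. By the first case $R^\perp\subseteq\C q$, that is,
$R\supseteq q^\perp$.

So (\ref{chain}) lists all submodules, and $T$ is indecomposable of
length 3. The outer factors are one-dimensional, hence trivial. The middle
factor is irreducible and contains the non-zero image of the maximal vector
$\Delta$, so it is $V(1,0)$.

\begin{thebibliography}{99}
\bibitem{GZ2} M.D. Gould, Y.-Z. Zhang, \emph{Twisted quantum affine
superalgebra $U_q[gl(m|n)^{(2)}]$ and new $U_q[osp(m|n)]$ invariant
R-matrices}, e-print math/9905021.
\bibitem{GZ} M.D. Gould, Y.-Z. Zhang, \emph{Quasi-spin graded-fermion
formalism and $gl(m|n)\downarrow osp(m|n)$ branching rules}, e-print
math-ph/9905002.
\bibitem{LX} C. Luo, X. Xu, \emph{Supersymmetric analogues of the classical
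theorem on harmonic polynomials}, e-print arXiv:1202.1673.
\bibitem{Cou1} K. Coulembier, \emph{The orthosymplectic superalgebra in
harmonic analysis}, e-print arXiv:1208.3827.
\bibitem{LM} R. L\'avi\v{c}ka, A. Merino, \emph{Howe duality for the dual
pair $(SpO(2n|1),osp(2|2))$}, e-print arXiv:2506.04075.
\bibitem{CH} J. Comes, T. Heidersdorf, \emph{Thick ideals in Deligne's
category $\mathrm{Rep}(O_\delta)$}, e-print arXiv:1507.06728.
\bibitem{HTW} R. Howe, E.-C. Tan, J.F. Willenbring, \emph{A basis for the
$GL_n$ tensor product algebra}, Adv. Math. \textbf{196}, 531 (2005).
\bibitem{Kim} S. Kim, \emph{Distributive lattices, affine semigroups, and
branching rules of the classical groups}, e-print arXiv:1004.0054.
\bibitem{Cou2} K. Coulembier, \emph{On a class of tensor product
representations for the orthosymplectic superalgebra}, e-print
arXiv:1205.0119.
\bibitem{CW} S.-J. Cheng, W. Wang, \emph{Howe duality for Lie
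superalgebras}, Compositio Math. \textbf{128}, 55 (2001); e-print
math/0008093.
\bibitem{Kac} V.G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26},
8 (1977).
\end{thebibliography}
\end{document}
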